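# Necessary and sufficient conditions for difference characterizations of weighted Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Lee, Seo and Woo gave sufficient conditions for Besov and Triebel–Lizorkin spaces with an $A_p$ weight and generalized smoothness to be described by pointwise differences. We give necessary and sufficient conditions for every $A_\infty$ weight, including all endpoint cases. The criteria cover both the truncated and the untruncated difference norms.

## 1. Introduction

### 1.1 Setting

Let $w\in A_\infty(\mathbb R^d)$, $L\in\mathbb N$ and $1\le q\le\infty$. We take $1\le p<\infty$ for Besov spaces and $0<p<\infty$ for Triebel–Lizorkin spaces. Put
$$R_w=\inf\{t:w\in A_t\},\qquad \Gamma_w=\sup\{t:w\in RH_t\}\in(1,\infty].$$
A measurable $\phi:(0,\infty)\to(0,\infty)$ belongs to $\mathcal I_o(\sigma,L)$ if, for some $\delta>0$,
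$$\lambda^{\sigma+\delta}\lesssim \phi(\lambda t)/\phi(t)\lesssim\lambda^{L-\delta}\qquad(\lambda\ge1,\ t>0).$$
As in [CLSW], we always assume $\phi\in\mathcal I_o(0,L)$. The model case is $\phi(t)=t^s$ with $0<s<L$. Write $\phi_j=\phi(2^j)$.

Fix a Schwartz function $\Phi$ with $\widehat\Phi=1$ on $\{|\xi|\le1\}$ and $\widehat\Phi=0$ on $\{|\xi|\ge2\}$. Put $\Phi_j=2^{jd}\Phi(2^j\cdot)$, $\varphi_0=\Phi$, $\varphi_j=\Phi_j-\Phi_{j-1}$ for $j\ge1$, and $f_j=\varphi_j*f$. Set $[B]=\ell^q(L^p(w))$ and $[F]=L^p(w;\ell^q)$. The spaces $B=B^\phi_{p,q}(w)$ and $F=F^\phi_{p,q}(w)$ consist of the tempered distributions with
$$\|f\|_X=\|(\phi_jf_j)_{j\ge0}\|_{[X]}<\infty,\qquad X\in\{B,F\}.$$

Let $d\nu(h)=|h|^{-d}dh$. For a function $g(x,h)$ put
$$N_{B,H}(g)=\Big\|\phi(1/|h|)\,\|g(\cdot,h)\|_{L^p(w)}\Big\|_{L^q(|h|\le H,\,\nu)},$$
$$N_{F,H}(g)=\Big\|\,\|\phi(1/|h|)\,g(x,h)\|_{L^q(|h|\le H,\,\nu)}\Big\|_{L^p(w)}.$$
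Let $\Delta_h^Lf(x)=\sum_{m=0}^L(-1)^{L-m}\binom Lmf(x+mh)$. For $H\in\{1,\infty\}$, the space $\mathcal X_H$ (that is, $\mathcal B_H$ or $\mathcal F_H$) consists of the measurable $f$ with
$$\|f\|_{\mathcal X_H}=\|f\|_{L^p(w)}+N_{X,H}(\Delta_h^Lf(x))<\infty .$$
The cases $H=1$ and $H=\infty$ are the spaces $\mathcal X$ and $\mathscr X$ of [CLSW]. For Besov spaces with $q=\infty$, that paper uses a supremum in $h$ instead of an essential supremum. This gives an equivalent norm, since $h\mapsto\|\Delta_h^Lf\|_{L^p(w)}$ is lower semicontinuous by Fatou's lemma. Equality of spaces will always include equivalence of quasi-norms.

### 1.2 Known results

Let $1<p<\infty$ and $w\in A_p$. The main theorem of Choi, Lee, Seo and Woo [CLSW] states, for both values of $H$, that

- $B=\mathcal B_H$ if $\phi\in\mathcal I_o\big(\frac dp(R_w+\frac1{\Gamma_w}-1),L\big)$;
- $F=\mathcal F_H$ if $1<q<\infty$ and $\phi\in\mathcal I_o(dR_w/p,L)$.

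They show that the first bound is sharp for positive power weights on the line. Their case $p=\infty$ is unweighted and carries no restriction.

For $w=1$, the classical Triebel–Lizorkin range is $s>d(1/p-1/q)_+$; see Stein [St], Seeger [Se] and Triebel [T2, §3.5.3]. Weighted spaces have also been described by ball means of differences (Hedberg–Netrusov [HN], Meyries–Veraar [MV]). Hu, Li, Yang and Yuan [HLYY] bound weighted difference norms by weighted Sobolev norms of order $k>d(R_w/p-1/q)$. Lorist and Wagenaar [LW] prove two-weight inequalities of this kind by sparse domination.

I know of no earlier result that decides, for an arbitrary given weight, whether $X=\mathcal X_H$.

### 1.3 New results

Let $\mathcal D_k$, $k\in\mathbb Z$, be the dyadic cubes of side $2^{-k}$, and let $\mathcal D=\bigcup_{k\ge0}\mathcal D_k$. All sums over cubes are over dyadic cubes. Write $\ell(Q)$ for the side length, $Q^{(k)}$ for the ancestor of $Q$ in $\mathcal D_k$, and $\phi_Q=\phi(1/\ell(Q))$. The average of $g$ over $Q$ is $\langle g\rangle_Q$, and $\langle g\rangle_{q,Q}=|Q|^{-1/q}\|g\|_{L^q(Q)}$. Define
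$$K_Q(h)=\frac{\phi(1/|h|)}{\phi_Q}\Big(\frac{w(Q+h)}{w(Q)}\Big)^{1/p}1_{\{\ell(Q)\le|h|\le LH\}},\qquad
\beta_Q=\frac{|Q|^{1/q}}{\phi_Q\,w(Q)^{1/p}}.$$

**Theorem 1 (Besov spaces).**

(a) Let $q<\infty$. If $H=\infty$, assume also $q\ge p$. Then $B=\mathcal B_H$ if and only if
$$\sup_{Q\in\mathcal D}\|K_Q\|_{L^q(\nu)}<\infty.\tag{B1}$$

(b) Let $q=\infty$. Then $B=\mathcal B_H$ if and only if
$$\operatorname*{ess\,sup}_h\ \sum_{j\ge0}\ \sup_{Q\in\mathcal D_j}K_Q(h)^p<\infty.\tag{B2}$$

(c) Let $q<p$. Then $B=\mathcal B_\infty$ if and only if (B1) holds with $H=1$ and, for all $c_Q\ge0$,
$$\sum_{k\le0}\phi_k^q\Big(\sum_{Q\in\mathcal D_0}c_Q\langle w\rangle_{Q^{(k)}}\Big)^{q/p}\lesssim\Big(\sum_{Q\in\mathcal D_0}c_Qw(Q)\Big)^{q/p}.\tag{B3}$$

**Theorem 2 (Triebel–Lizorkin spaces).** Put $1/u=(1/q-1/p)_+$.

(a) Let $q\ge p$. Then $F=\mathcal F_H$ if and only if
$$\sum_{R\supset Q,\ \ell(R)\le H}\beta_R^{-p}\lesssim\beta_Q^{-p}\qquad(Q\in\mathcal D).\tag{F1}$$

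(b) Let $q<p$. Then $F=\mathcal F_1$ if and only if
$$\sum_{Q\subset R}\beta_Q^u\lesssim\beta_R^u\qquad(R\in\mathcal D).\tag{F2}$$

(c) Let $q<p$ and $\bar w=\sum_{Q\in\mathcal D_0}w(Q)1_Q$. Then $F=\mathcal F_\infty$ if and only if (F2) holds and the operator $Tg=\sum_{\ell(R)\ge1}\phi_R^q\langle g\rangle_R1_R$ is bounded on $L^{p/q}(\bar w)$.

The last condition is also a test on cubes. Let $t=p/q$ and $v=\bar w^{1-t'}$, and let $T_P$ be the part of $T$ with $R\subset P$. By the theorem of Lacey, Sawyer and Uriarte-Tuero [LSU], $T$ is bounded if and only if $\int(T_Pv)^t\bar w\lesssim v(P)$ and $\int(T_P\bar w)^{t'}v\lesssim\bar w(P)$ for all dyadic $P$.

For classical smoothness the criteria give exact thresholds. Let $D_w$ be the infimum of those $D$ for which $w(R)\lesssim(\ell(R)/\ell(Q))^Dw(Q)$ whenever $Q\subset R$ are in $\mathcal D$. Then $d\le D_w\le dR_w$.

**Corollary 3.** Let $\phi(t)=t^s$ with $0<s<L$.

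(a) If $q<p\Gamma_w$, then $B=\mathcal B_1$ if and only if $s>(D_w-d)/p$.

(b) If $q\ge p$, then $F=\mathcal F_1$ if and only if $s>D_w/p-d/q$.

(c) If $q<p$, then $F=\mathcal F_1$ if and only if
$$s>\limsup_{m\to\infty}\frac1{mu}\log_2\ \sup_{R\in\mathcal D}\ 2^{-md}\sum_{Q\subset R,\ \ell(Q)=2^{-m}\ell(R)}\Big(\frac{\langle w\rangle_R}{\langle w\rangle_Q}\Big)^{u/p}.$$

(d) If $w=|x|^{-b}$, $0<b<d$ and $dp/b<q<\infty$, then $B=\mathcal B_H$ if and only if $s\ge b/p-d/q$.

Thus the endpoint always fails for $\mathcal F_1$, but it can hold for Besov spaces. In terms of the indices used in [CLSW] we obtain the following.

**Corollary 4.** Put
$$\sigma_B=\frac dp(R_w-1)+d\Big(\frac1{p\Gamma_w}-\frac1q\Big)_+,\qquad\sigma_F=d\Big(\frac{R_w}p-\frac1q\Big)_+.$$
If $\phi\in\mathcal I_o(\sigma_X,L)$, then $X=\mathcal X_1=\mathcal X_\infty$. For each prescribed pair $(R_w,\Gamma_w)\in[1,\infty)\times(1,\infty]$ there is a weight with $X\ne\mathcal X_1$ whenever $\phi(t)=t^s$ and $s<\sigma_X$.

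This contains the theorem of [CLSW] for $p<\infty$. The number $\sigma_F$ corresponds to the ranges in [HN] and [HLYY], and I do not claim its sufficiency as new.

Theorems 1 and 2 go beyond any condition on $R_w$ and $\Gamma_w$. For example, $w=|x_1|^\alpha$ with $\alpha>0$ has $R_w=1+\alpha$, $\Gamma_w=\infty$ and $D_w=d+\alpha$. For $q<\infty$, the exact range of $B=\mathcal B_1$ is $s>\alpha/p$, while [CLSW] requires $s>d\alpha/p$. For $q\ge p$, the exact range of $F=\mathcal F_1$ is $s>(d+\alpha)/p-d/q$, while $\sigma_F=(d+d\alpha)/p-d/q$.

## 2. Preliminaries

Let $I_k=\{2^{-k-1}<|h|\le2^{-k}\}$, and let $x_Q$ be the lower corner of $Q$. The letter $\Lambda$ denotes a sufficiently large constant. We use three standard facts.

**(W)** There are $\theta,\Theta>0$ such that $(|E|/|Q|)^\Theta\lesssim w(E)/w(Q)\lesssim(|E|/|Q|)^\theta$ for all cubes $Q$ and measurable $E\subset Q$ [G, Ch. 7]. In particular, $w$ is doubling.

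**(M)** Fix $0<\rho<\min(1,p)$ with $w\in A_{p/\rho}$. Let $M_\rho g=(M|g|^\rho)^{1/\rho}$, where $M$ is the Hardy–Littlewood maximal operator. Then $M_\rho$ is bounded on $L^p(w)$ and on $L^p(w;\ell^t)$ for $1\le t\le\infty$ [AJ].

**(P)** If $\widehat g$ is supported in $\{|\xi|\le2^{j+1}\}$, then Peetre's inequality [T1, §§1.3.1, 1.4.1] gives
$$|g(y)|+2^{-jL}|\nabla^Lg(y)|\lesssim(1+2^j|x-y|)^{d/\rho}M_\rho g(x).$$

Fix an integer $N>L+d+d/\rho$. Since $\phi_k\min(1,2^{(j-k)L})\lesssim2^{-\delta|j-k|}\phi_j$, Young's inequality gives, for $g_j\ge0$,
$$\Big\|\Big(\phi_k\sum_{j\ge0}\min(1,2^{(j-k)L})g_j\Big)_{k\in\mathbb Z}\Big\|_{[X]}\lesssim\|(\phi_jg_j)_{j\ge0}\|_{[X]}.\tag{2.1}$$

We also use the following fact about nonnegative sequences. It holds because the tails shrink by the factor $1-1/C$ at each step.
$$\sum_{n\ge m}x_n\le Cx_m\ \text{ for all }m\ge0\quad\Longrightarrow\quad x_m\le C(1-1/C)^mx_0.\tag{2.2}$$

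A family $\mathcal S$ of cubes is *sparse* if there are disjoint sets $E_S\subset S$ with $|E_S|\ge|S|/2$. Let $v$ be $1$ or a translate of $w$, and let $0<t<\infty$. Since $1_S\lesssim M_\rho1_{E_S}$, applying (M) on $L^t(v;\ell^1)$ with a suitable $\rho$ gives
$$\Big\|\sum_{S\in\mathcal S}m_S1_S\Big\|_{L^t(v)}^t\lesssim\sum_{S\in\mathcal S}m_S^t\,v(S)\qquad(m_S\ge0).\tag{2.3}$$
The constant does not depend on the translate.

The next lemma is a simple form of Lerner's median decomposition [Le].

**Lemma 5.** Let $(y_Q)$ be a finitely supported nonnegative family indexed by the dyadic subcubes of a dyadic cube $P$. Put $Y_S=\sum_{Q\subset S}y_Q1_Q$. Suppose that numbers $m_S\ge0$ satisfy $|\{Y_S>m_S\}|\le|S|/2$ for every dyadic $S\subset P$. Then $Y_P\le\sum_{S\in\mathcal S}m_S1_S$ for a sparse family $\mathcal S$ of dyadic subcubes of $P$.

*Proof.* The successors of $S$ are the maximal dyadic $S'\subset S$ with $\sum_{S'\subset Q\subset S}y_Q>m_S$. Their union is $\{Y_S>m_S\}$, so they cover at most half of $S$. By maximality, $y_{S'}>0$ and $Y_S\le m_S1_S+\sum_{S'}Y_{S'}$. Iterate, starting from $P$. The process stops because $y$ is finitely supported. ∎

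For a nonnegative family $a=(a_Q)_{Q\in\mathcal D}$, a dyadic cube $R$ of any size, and $h\neq0$, put
$$a_j=\sum_{Q\in\mathcal D_j}a_Q1_Q,\qquad\|a\|_X=\|(\phi_ja_j)_{j\ge0}\|_{[X]},$$
$$U_R=\sum_{Q\in\mathcal D,\ Q\subset R}a_Q1_Q,\qquad U^h=\sum_{j\ge0,\ 2^{-j}\le|h|}a_j.$$

**Lemma 6.** There is a smooth $\psi$ supported in $[0,1]^d$, with $|\{|\psi|\ge1\}|\ge3/4$, such that the functions $\psi_Q=\psi((\cdot-x_Q)/\ell(Q))$ satisfy
$$\Big\|\sum_Q\varepsilon_Qa_Q\psi_Q\Big\|_X\lesssim\|a\|_X$$
for all finitely supported $a$ and all signs $\varepsilon_Q$.

*Proof.* Take $\psi=\Lambda\,\partial_1^{2N}\prod_i e^{-1/(x_i(1-x_i))}$ on $(0,1)^d$, and zero elsewhere. This function is analytic and not identically zero in the open cube. It is therefore nonzero almost everywhere there, and the measure condition holds for large $\Lambda$.

The moments of $\psi$ of order less than $2N$ vanish, as do all moments of $\varphi_i$ for $i\ge1$. Taylor's formula gives the usual estimate (cf. [FJ, Appendix B])
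$$|\varphi_i*\psi_Q(x)|\lesssim2^{-N|i-j|}(1+2^j|x-x_Q|)^{-N}\qquad(Q\in\mathcal D_j).$$
Also $a_Q\lesssim(1+2^j|x-x_Q|)^{d/\rho}M_\rho a_j(x)$. Hence $f=\sum\varepsilon_Qa_Q\psi_Q$ satisfies $\phi_i|f_i|\lesssim\sum_j2^{-|i-j|}\phi_jM_\rho a_j$. Apply Young's inequality and (M). ∎

If $\mathcal S$ is sparse, then $|E_S\cap\{|\psi_S|\ge1\}|\ge|S|/4$. So for $v$ as in (2.3) and $1\le t<\infty$, (W) gives
$$\int\max_{S\in\mathcal S}|a_S\psi_S|^t\,v\gtrsim\sum_{S\in\mathcal S}a_S^t\,v(S).\tag{2.4}$$
We combine this with the inequality $\mathbb E|\sum\varepsilon_iz_i|^t\ge\max|z_i|^t$ for independent random signs, which follows from Jensen's inequality.

One inclusion needs no further hypothesis.

**Proposition 7.** $\mathcal X_\infty\hookrightarrow\mathcal X_1\hookrightarrow X$.

*Proof.* The first embedding is trivial. Let $f\in\mathcal X_1$, and put
$$o_k(x)=\int_{I_k}|\Delta_h^Lf(x)|\,d\nu(h),\qquad g=|f|+\sum_{k\ge0}o_k.$$
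Hölder's inequality, Minkowski's inequality (if $X=B$) and (2.1) give
$$\|(\phi_ko_k)_{k\ge0}\|_{[X]}+\|g\|_{L^p(w)}\lesssim\|f\|_{\mathcal X_1}.$$

We first control local integrals of $f$. For $Q\in\mathcal D_0$ let $Q^*=(2L+1)Q$, $\lambda=\Lambda(\int_{Q^*}g^\rho)^{1/\rho}$ and $E=\{x\in Q^*:g(x)\le\lambda\}$. Then $\lambda<\infty$ by (M), and $|Q^*\setminus E|\le\Lambda^{-\rho}$.

Fix $y\in Q$. For at least half of the $h$ in the unit ball, all the points $y+(m-1)h$ with $0\le m\le L$, $m\ne1$, lie in $E$. For such $h$,
$$|f(y)|\le|\Delta_h^Lf(y-h)|\,1_E(y-h)+2^L\lambda.$$
Average over these $h$ and integrate in $y$. This gives $\int_Q|f|\lesssim\lambda+\int_Eg\lesssim\lambda$. Since $\lambda\lesssim(1+|x-x_Q|)^{d/\rho}M_\rho g(x)$ for every $x$, summing over $Q$ yields
$$\int|f(y)|(1+|x-y|)^{-N}dy\lesssim M_\rho g(x).\tag{2.5}$$
In particular, $f$ is a tempered distribution.

Now use the classical kernel given by $\widehat\kappa(\xi)=\sum_{m=1}^L(-1)^{m+1}\binom Lm\widehat\Phi(-m\xi)$. This function equals $1$ for $|\xi|\le1/L$ and $0$ for $|\xi|\ge2$. With $\kappa_j=2^{jd}\kappa(2^j\cdot)$,
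$$\kappa_j*f-f=(-1)^{L+1}\int\Phi_j(h)\,\Delta_h^Lf\,dh.$$
Split the integral into the annuli $I_k$, $k\ge0$, and the region $|h|>1$. By (2.5),
$$|\kappa_j*f-f|\lesssim\sum_{k\ge0}\min(1,2^{(k-j)L})\,o_k+2^{-jL}M_\rho g.$$
Put $z_0=\kappa_0*f$ and $z_j=(\kappa_j-\kappa_{j-1})*f$ for $j\ge1$. Then (2.1) and (M) give $\|(\phi_jz_j)\|_{[X]}\lesssim\|f\|_{\mathcal X_1}$. By the Fourier supports, $f_i=\sum_{|j-i|\le C}\varphi_i*z_j$. Each term is $\lesssim M_\rho z_j$ by (P), and (M) finishes the proof. ∎

**Lemma 8.** Suppose that, for all finitely supported $a\ge0$,
$$N_{X,LH}\big(U^h(x+h)\big)\lesssim\|a\|_X.\tag{2.6}$$
Then $X=\mathcal X_H$.

*Proof.* By monotone convergence, (2.6) holds for all $a\ge0$. Given $f\in X$, define
$$a_Q=\sup_{(2L+1)Q}\big(|f_j|+2^{-jL}|\nabla^Lf_j|\big)\qquad(Q\in\mathcal D_j).$$
By (P) and (M), $\|a\|_X\lesssim\|f\|_X$. By (2.1), $U=\sum_ja_j$ satisfies $\|U\|_{L^p(w)}\lesssim\|f\|_X$.

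For $1/2<|h|<1$ we have $U^h=U-a_0$. So (2.6) shows that $\int_{1/2<|h|<1}U(x+h)\,dh<\infty$ for almost every $x$. Thus $U$ is locally integrable, and $\sum f_j$ converges to $f$ almost everywhere and in $L^1_{\rm loc}$.

If $|h|<2^{-j}$, then $|\Delta_h^Lf_j(x)|\lesssim(2^j|h|)^La_j(x)$. Otherwise we use $|\Delta_h^Lf_j(x)|\lesssim\sum_{m=0}^La_j(x+mh)$. Therefore
$$|\Delta_h^Lf(x)|\lesssim\sum_{j\ge0}\min\big(1,(2^j|h|)^L\big)a_j(x)+\sum_{m=1}^LU^{mh}(x+mh).$$
The first sum is controlled by (2.1). The second is controlled by (2.6), after substituting $h'=mh$. Hence $X\hookrightarrow\mathcal X_H$, and Proposition 7 gives the converse. ∎

## 3. Proof of Theorem 1

Put $r=q/p$. For $\tau\ge\ell(Q)$, let $Q^\tau$ be the cube concentric with $Q$ of side $4\tau$. It contains $Q+h$ whenever $|h|\le\tau$.

**Lemma 9.** Let $Q\in\mathcal D$ and $\tau\ge\ell(Q)$.

(i) If $t=1$, or if $1<t<\infty$ and $w\in RH_t$, then
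$$\Big(\tau^{-d}\int_{|h|\le\tau}w(Q+h)^t\,dh\Big)^{1/t}\lesssim|Q|\langle w\rangle_{Q^\tau}.$$

(ii) $w(Q+h)\gtrsim|Q|\langle w\rangle_{Q^\tau}$ on at least half of the annulus $\tau/2<|h|\le\tau$.

(iii) If $q<\infty$ and (B1) holds, then for some $\epsilon>0$,
$$\phi_R^p\langle w\rangle_R\lesssim\Big(\frac{\ell(Q)}{\ell(R)}\Big)^\epsilon\phi_Q^p\langle w\rangle_Q\qquad(Q\subset R\text{ in }\mathcal D).\tag{D}$$

*Proof.* (i) Write $w(Q+h)=\int_Qw(x+h)\,dx$. By Minkowski's inequality the left side is $\lesssim|Q|\langle w\rangle_{t,Q^\tau}$, which gives the claim.

(ii) Let $Z=\{x\in Q^\tau:w(x)<\langle w\rangle_{Q^\tau}/\Lambda\}$. Then $w(Z)\le w(Q^\tau)/\Lambda$, so by (W) we can make $|Z|/\tau^d$ as small as we like. Since $\int|Z\cap(Q+h)|\,dh=|Z||Q|$, we have $|Z\cap(Q+h)|\le|Q|/2$ outside a set of $h$ of measure at most $2|Z|$. For the other $h$ in the annulus, $w(Q+h)\ge|Q|\langle w\rangle_{Q^\tau}/(2\Lambda)$.

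(iii) Apply (ii) with $\tau=\ell(R)$ for each proper ancestor $R\in\mathcal D$ of $Q$. Then (B1) gives
$$\sum_{R\in\mathcal D,\ R\supset Q}(\phi_R^p\langle w\rangle_R)^r\lesssim(\phi_Q^p\langle w\rangle_Q)^r.$$
Apply (2.2) along the chain of ancestors. ∎

Both directions of the theorem go through the inequality
$$\Big\|\sum_{Q\in\mathcal D}c_QK_Q^p\Big\|_{L^r(\nu)}\lesssim\|(\Sigma_j)_{j\ge0}\|_{\ell^r},\qquad\Sigma_j=\sum_{Q\in\mathcal D_j}c_Q,\tag{3.1}$$
for finitely supported $c\ge0$.

### 3.1 Necessity

Assume $B=\mathcal B_H$. We first prove (3.1) when $c$ is supported on a sparse family $\mathcal S$. Put $a_S^p=c_S/(\phi_S^pw(S))$ and $f=\sum\varepsilon_Sa_S\psi_S$, with random signs. By Lemma 6, $\|f\|_B^p\lesssim\|(\Sigma_j)\|_{\ell^r}$.

If $|h|>\sqrt d\,\ell(S)$, the functions $\psi_S(\cdot+mh)$ have disjoint supports. Then $|\Delta_h^L\psi_S(x)|\ge|\psi_S(x+Lh)|$. By (2.4) with $v=w(\cdot-Lh)$,
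$$\mathbb E\|\Delta_h^Lf\|_{L^p(w)}^p\gtrsim\sum_{S:\ \sqrt d\,\ell(S)<|h|}a_S^p\,w(S-Lh).$$

For $q<\infty$, Kahane's inequality [HNVW, §6.2] gives $(\mathbb E\|\Delta_h^Lf\|_{L^p(w)}^p)^r\lesssim\mathbb E\|\Delta_h^Lf\|_{L^p(w)}^q$. Multiply by $\phi(1/|h|)^q$ and integrate over $|h|\le H$ against $\nu$. For $q=\infty$, bound the expectation by the maximum over the finitely many choices of signs.

In both cases, use $\|f\|_{\mathcal B_H}\lesssim\|f\|_B$ and substitute $h'=-Lh$. We obtain (3.1) with each $K_S$ restricted to $|h|>L\sqrt d\,\ell(S)$. On the remaining annulus $\ell(S)\le|h|\le L\sqrt d\,\ell(S)$, doubling gives $K_S\lesssim1$. These annuli have bounded $\nu$-measure, and they have bounded overlap as the generation varies. This proves (3.1) for sparse supports.

The three conditions now follow.

- A single cube gives (B1).
- Let $q=\infty$, and choose one cube $Q_j\in\mathcal D_j$ for each $0\le j\le J$. The cubes with even $j$ form a sparse family, and so do those with odd $j$. Hence $\sum_jK_{Q_j}^p\le C$ almost everywhere. There are only countably many such choices, so (B2) follows.
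- Let $r<1$ and $H=\infty$, and let $c$ be supported in $\mathcal D_0$. For $k<0$, the reverse Minkowski inequality and Lemma 9(ii) give
$$\Big\|\sum c_QK_Q^p\Big\|_{L^r(I_k,\nu)}\ge\sum c_Q\|K_Q^p\|_{L^r(I_k,\nu)}\gtrsim\phi_k^p\sum c_Q\frac{\langle w\rangle_{Q^{(k)}}}{w(Q)}.$$
Replace $c_Q$ by $c_Qw(Q)$ and sum the $r$-th powers. This gives (B3), whose term $k=0$ is trivial.

### 3.2 Sufficiency

**Step 1: it suffices to prove (3.1) for all finitely supported $c\ge0$.** Let $a\ge0$ be finitely supported. For $S\in\mathcal D$ put
$$m_S=\Lambda\Big(\frac1{w(S)}\int_SU_S^p\,w\Big)^{1/p}.$$
By Chebyshev's inequality and (W), $|\{U_S>m_S\}|\le|S|/2$.

Given $h$, let $k\ge0$ be the least integer with $2^{-k}\le|h|$. Then $U^h=\sum_{P\in\mathcal D_k}U_P$. Lemma 5 and (2.3), with $v=w(\cdot-h)$, give
$$\|U^h(\cdot+h)\|_{L^p(w)}^p\lesssim\sum_{S\in\mathcal D,\ \ell(S)\le|h|}m_S^p\,w(S-h).$$
Put $c_S=\phi_S^pm_S^pw(S)$. For $|h|\le LH$, the right side multiplied by $\phi(1/|h|)^p$ equals $\sum c_SK_S(-h)^p$. Moreover,
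$$\Sigma_j=\Lambda^p\phi_j^p\Big\|\sum_{i\ge j}a_i\Big\|_{L^p(w)}^p.$$
So (3.1) and (2.1) imply (2.6), and Lemma 8 applies.

For $q=\infty$, (3.1) is immediate from (B2). This proves part (b). From now on $q<\infty$, and (D) holds by Lemma 9(iii).

**Step 2: passing to balls.** Let
$$\mathcal T=\{L2^{-k}:k\in\mathbb Z,\ 2^{-k}\le H\},\qquad\omega_\tau=\phi(1/\tau)^q\tau^{-d},\qquad\mathbb B_\tau=\{|h|\le\tau\}.$$
For $0<t\le LH$ we have
$$\sum_{\tau\in\mathcal T,\ \tau\ge t}\omega_\tau\approx\phi(1/t)^qt^{-d}.\tag{3.2}$$
Put $\mu_Q=c_Q/(\phi_Q^pw(Q))$ and $W_\tau(h)=\sum_{\ell(Q)\le\tau}\mu_Qw(Q+h)$. By (3.2),
$$\Big\|\sum c_QK_Q^p\Big\|_{L^r(\nu)}^r\lesssim\sum_{\tau\in\mathcal T}\omega_\tau\int_{\mathbb B_\tau}W_\tau^r\,dh.\tag{3.3}$$

For $R\in\mathcal D$ and $i\ge0$, define
$$\tilde\mu_R=\sum_{Q\subset R}\mu_Q\frac{|Q|}{|R|},\qquad\tilde\Sigma_i=\sum_{R\in\mathcal D_i}\tilde\mu_R\,\phi_R^p\,w(R).$$
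By (D), $\tilde\Sigma_i\lesssim\sum_{j\ge i}2^{-\epsilon(j-i)}\Sigma_j$. Hence $\|(\tilde\Sigma_i)\|_{\ell^r}\lesssim\|(\Sigma_j)\|_{\ell^r}$. It remains to bound the right side of (3.3) by a multiple of $\sum_i\tilde\Sigma_i^r$.

**Step 3: the case $r\ge1$.** We show that different generations decouple. With $V_i(h)=\sum_{R\in\mathcal D_i}\tilde\mu_Rw(R+h)$, we claim that
$$\int_{\mathbb B_\tau}W_\tau^r\,dh\lesssim\sum_{i\ge0,\ 2^{-i}\le\tau}\ \int_{\mathbb B_\tau}V_i^r\,dh.\tag{3.4}$$

To prove this we apply Lemma 5 in the variable $h$. Call $P\in\mathcal D$ *relevant* if $\ell(P)\le\tau$ and $P$ meets $\mathbb B_\tau$. For relevant $P$ put
$$y_P=\sum_{\ell(Q)=\ell(P)}\mu_Q\frac1{|P|}\int_Pw(Q+h)\,dh,$$
and put $y_P=0$ otherwise. This family is finitely supported. By doubling, $W_\tau\lesssim\sum_Py_P1_P$ on $\mathbb B_\tau$.

Let $S\in\mathcal D_i$ be relevant, and let $\ell(Q)\le\ell(S)$. For every $h'\in3S$, Fubini's theorem and doubling give
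$$\int_Sw(Q+h)\,dh=\int_Qw(x+S)\,dx\lesssim|Q|\,w(Q^{(i)}+h').$$
In the notation of Lemma 5, it follows that $\langle Y_S\rangle_S\lesssim\inf_{3S}V_i$.

Apply Lemma 5 in each maximal relevant cube, with $m_S=2\langle Y_S\rangle_S$. This number vanishes for subcubes that are not relevant. By (2.3) with $v=1$,
$$\int_{\mathbb B_\tau}W_\tau^r\,dh\lesssim\sum_i\ \sum_{S\in\mathcal D_i\text{ relevant}}|S|\inf_{3S}V_i^r.$$
Relevant cubes satisfy $|3S\cap\mathbb B_\tau|\gtrsim|S|$, and the cubes $3S$ of one generation have bounded overlap. This proves (3.4).

Next, for every $R\in\mathcal D$,
$$\sum_{\tau\in\mathcal T,\ \tau\ge\ell(R)}\omega_\tau\int_{\mathbb B_\tau}w(R+h)^r\,dh\lesssim(\phi_R^pw(R))^r.$$
Indeed, the part $|h|\ge\ell(R)$ is controlled by (3.2) and (B1). The part $|h|<\ell(R)$ is controlled by (3.2) and doubling. Minkowski's inequality now gives
$$\sum_{\tau\in\mathcal T,\ \tau\ge2^{-i}}\omega_\tau\int_{\mathbb B_\tau}V_i^r\,dh\lesssim\tilde\Sigma_i^r.$$
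Together with (3.4), this is the required bound.

**Step 4: the case $r<1$.** Let $\tau=L2^{-k}\in\mathcal T$. By Hölder's inequality and Lemma 9(i) with $t=1$,
$$\omega_\tau\int_{\mathbb B_\tau}W_\tau^r\,dh\lesssim\Big(\phi_k^p\sum_{\ell(Q)\le\tau}\mu_Q|Q|\langle w\rangle_{Q^\tau}\Big)^r.$$

Suppose $k\ge0$, and let $i\ge0$ be the least integer with $2^{-i}\le\tau$. Then $2^{-i}\approx\tau$, so the bracket is $\approx\tilde\Sigma_i$ by doubling. Each $i$ arises from boundedly many $k\ge0$.

The case $k<0$ occurs only when $H=\infty$. The bracket is then $\approx\phi_k^p\sum_{R\in\mathcal D_0}\tilde\mu_R\langle w\rangle_{R^{(k)}}$. By (B3), these terms contribute at most $C\tilde\Sigma_0^r$ in total. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We use two auxiliary conditions. The first asks that, for some $\epsilon>0$,
$$\big\|(\beta_Q)_{Q\in\mathcal D_j,\,Q\subset R}\big\|_{\ell^u}\lesssim2^{-\epsilon(j-k)}\beta_R\qquad\big(R\in\mathcal D_k,\ 2^{-k}\le H,\ j\ge\max(k,0)\big).\tag{$G_H$}$$
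If $q\ge p$, then $(G_1)$ is equivalent to (F1) with $H=1$: apply (2.2) along the ancestors of $Q$. If $q<p$, then $(G_1)$ is equivalent to (F2): apply (2.2) to $x_n=\sum_{Q\in\mathcal D_{k+n},\,Q\subset R}\beta_Q^u$.

The second condition asks that, for all $b\ge0$ that are constant on the cubes of $\mathcal D_0$,
$$\big\|(\phi_R\langle b\rangle_{q,R}1_R)_{\ell(R)\ge1}\big\|_{L^p(w;\ell^q)}\lesssim\|b\|_{L^p(w)}.\tag{T}$$
For $q<p$ this is the boundedness of $T$ in Theorem 2(c). To see this, substitute $g=b^q$. The function $Tg$ depends only on the averages of $g$ over unit cubes, and this averaging is a contraction on $L^{p/q}(\bar w)$.

For $q\ge p$, condition (T) follows from (F1) with $H=\infty$. Indeed, let $b_Q$ be the value of $b$ on $Q$. Using $\ell^p\subset\ell^q$ twice, the $p$-th power of the left side is at most
$$\sum_{Q\in\mathcal D_0}b_Q^p\sum_{R\supset Q}\beta_R^{-p}\lesssim\sum_{Q\in\mathcal D_0}b_Q^p\,w(Q).$$

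All sufficiency statements in Theorem 2 therefore follow from the next proposition.

### 4.1 Sufficiency

**Proposition 10.** Condition $(G_H)$ implies $F=\mathcal F_H$. Conditions $(G_1)$ and (T) together imply $F=\mathcal F_\infty$.

*Proof.* Let $a\ge0$ be finitely supported. Put
$$g=\|(\phi_ja_j)_j\|_{\ell^q},\qquad\gamma_R=\phi_R\langle U_R\rangle_{q,R},\qquad G=\|(\gamma_R1_R)_{\ell(R)\le H}\|_{\ell^q}.$$
For $h\in I_k$ we have $U^h\le\sum_{R\in\mathcal D_k}U_R$. When $H=1$ and $1<|h|\le L$, we use the same bound with $k=0$. Thus
$$\|\phi(1/|h|)U^h(x+h)\|_{L^q(|h|\le LH,\,\nu)}\lesssim\|(\gamma_R1_{(2L+1)R}(x))_{\ell(R)\le H}\|_{\ell^q}.$$
Since $1_{(2L+1)R}\lesssim M_\rho1_R$, fact (M) and Lemma 8 reduce the problem to proving
$$\|G\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}.\tag{4.1}$$

Assume $(G_H)$. For an exponent $\sigma<p$ close to $p$, write $[g]_R=(w(R)^{-1}\int_Rg^\sigma w)^{1/\sigma}$ and $g^*=\sup_R[g]_R1_R$. The dyadic maximal theorem for the measure $w\,dx$ gives $\|g^*\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}$.

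**Step 1: a Poincaré-type inequality.** We show that
$$\gamma_R\lesssim[g]_R\qquad(\ell(R)\le H).\tag{4.2}$$
Let $R\in\mathcal D_k$ and $j\ge\max(k,0)$, and let $Q$ range over the cubes of $\mathcal D_j$ in $R$. We have $a_Q|Q|^{1/q}=\beta_Q\cdot\phi_ja_Qw(Q)^{1/p}$. So Hölder's inequality and $(G_H)$ give
$$\phi_R\langle a_j\rangle_{q,R}\lesssim2^{-\epsilon(j-k)}\Big\|\Big(\phi_ja_Q\big(w(Q)/w(R)\big)^{1/p}\Big)_Q\Big\|_{\ell^p}.$$
By (W), $w(R)/w(Q)\lesssim2^{(j-k)d\Theta}$. Choose $\sigma$ with $d\Theta(1/\sigma-1/p)\le\epsilon/2$. Since $\ell^\sigma\subset\ell^p$, the right side is
$$\lesssim2^{-\epsilon(j-k)/2}[\phi_ja_j]_R\le2^{-\epsilon(j-k)/2}[g]_R.$$
Summing over $j$ proves (4.2). If $q=\infty$, then $G\lesssim g^*$ and (4.1) follows. Assume now that $q<\infty$.

**Step 2: a median bound.** For dyadic $P$ with $\ell(P)\le H$, put $G_P^q=\sum_{R\subset P}\gamma_R^q1_R$. We claim that
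$$|\{G_P>C[g]_P\}|\le|P|/2.\tag{4.3}$$
We may assume $[g]_P>0$. Let $\lambda=\Lambda[g]_P$. Let $P_i$ be the maximal dyadic subcubes of $P$ with $[g]_{P_i}>\lambda$, and let $\Omega=\bigcup P_i$. Then $w(\Omega)\le\Lambda^{-\sigma}w(P)$, so $|\Omega|\le|P|/4$ by (W). By maximality and doubling, $[g]_{P_i}\lesssim\lambda$.

Call $Q\subset P$ *good* if it lies in no $P_i$. Let $a'$ be the restriction of $a$ to good cubes, and let $U'_R$ be the corresponding sums. Then
$$\sum_j(\phi_ja'_j(x))^q\le\lambda^q\qquad\text{for every }x.$$
Indeed, if the sum is nonzero, let $Q$ be the smallest good cube containing $x$ with $a_Q\ne0$. The sum is at most $\inf_Qg^q\le[g]_Q^q\le\lambda^q$.

For good $R$ we have $U_R=U'_R+\sum_{P_i\subset R}U_{P_i}$. Hence
$$\int_{P\setminus\Omega}G_P^q\,dx\le\sum_{R\text{ good}}\phi_R^q\int U_R^q\,dx\lesssim\sum_R\phi_R^q\int(U_R')^q\,dx+\sum_i\Big(\sum_{R\supset P_i}\phi_R^q\Big)\int U_{P_i}^q\,dx.$$
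By (2.1), with weight $1$ and both exponents equal to $q$, the first term is $\lesssim\int\sum_j(\phi_ja_j')^q\le\lambda^q|P|$. In the second term, $\sum_{R\supset P_i}\phi_R^q\lesssim\phi_{P_i}^q$. So by (4.2) that term is $\lesssim\sum_i\gamma_{P_i}^q|P_i|\lesssim\lambda^q|P|$. Chebyshev's inequality now gives (4.3).

**Step 3: conclusion.** Apply Lemma 5 to $y_R=\gamma_R^q$ with $m_S=(C[g]_S)^q$. Then (2.3) with $t=p/q$, together with (W), gives
$$\int G_P^p\,w\lesssim\sum_{S\in\mathcal S}[g]_S^p\,w(E_S)\le\int_P(g^*)^p\,w.$$
Sum over $P\in\mathcal D_k$. Take $k=0$ if $H=1$, and let $k\to-\infty$ if $H=\infty$. This proves (4.1) under $(G_H)$.

Finally, assume $(G_1)$ and (T), and let $H=\infty$. The cubes with $\ell(R)\le1$ have just been handled. In particular, $b=\sum_{Q\in\mathcal D_0}\langle U_Q\rangle_{q,Q}1_Q$ satisfies $\|b\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}$. For $\ell(R)\ge1$ we have $\gamma_R=\phi_R\langle b\rangle_{q,R}$, so (T) gives (4.1). ∎

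### 4.2 Necessity

Assume $F=\mathcal F_H$, and put
$$\mathfrak Df(x)=\|\phi(1/|h|)\Delta_h^Lf(x)\|_{L^q(|h|\le H,\,\nu)}.$$
Call a dyadic cube $R$ *admissible* if $4\sqrt d\,\ell(R)\le H$, and put $R'=R+3\sqrt d\,\ell(R)e_1$.

Let $R$ be admissible and let $f$ be supported in $\overline R$. If $x\in R'$ and $x+h\in\overline R$, then $2\sqrt d\,\ell(R)\le|h|\le4\sqrt d\,\ell(R)$. So no other point $x+mh$ lies in $\overline R$, and therefore
$$\mathfrak Df(x)\gtrsim\phi_R|R|^{-1/q}\|f\|_{L^q}\qquad(x\in R').\tag{4.4}$$

The values of $\beta$ on a cube and on its parent are comparable, and only boundedly many generations with $\ell(R)\le H$ are inadmissible. It is therefore enough to prove (F1) and (F2) with $R$ restricted to admissible cubes.

**The case $q\ge p$.** Take $f=\psi_Q$. For the admissible $R\supset Q$, the cubes $R'$ lie in the essentially disjoint annuli $2\sqrt d\,\ell(R)\le|x-x_Q|\le4\sqrt d\,\ell(R)$. By (4.4), doubling and Lemma 6,
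$$\sum_R\phi_R^p\,(|Q|/|R|)^{p/q}\,w(R)\lesssim\|\psi_Q\|_F^p\lesssim\phi_Q^p\,w(Q).$$
This is (F1).

**The case $q<p$.** Fix an admissible $R\in\mathcal D$. By (4.4), $\|f\|_{L^q}\lesssim\beta_R\|f\|_F$ for smooth $f$ supported in $\overline R$.

Let $\mathcal S$ be a finite sparse family of dyadic subcubes of $R$. Take $f=\sum\varepsilon_Sa_S\psi_S$ with random signs. By (2.4), Lemma 6 and (2.3),
$$\Big(\sum a_S^q|S|\Big)^{1/q}\lesssim\beta_R\Big(\sum\phi_S^pa_S^p\,w(S)\Big)^{1/p}.$$
Choose $a_S$ so that $\phi_Sa_Sw(S)^{1/p}=\beta_S^{u/p}$. Both sums then equal $\sum\beta_S^u$, and we obtain
$$\sum_{S\in\mathcal S}\beta_S^u\lesssim\beta_R^u.\tag{4.5}$$
This extends to infinite sparse families by exhaustion.

We now choose $\mathcal S$. Start from $R$, and let the successors of $S$ be the maximal dyadic $S'\subset S$ with $\langle w\rangle_{S'}<\langle w\rangle_S/\Lambda$. Their union has $w$-measure at most $w(S)/\Lambda$, so $\mathcal S$ is sparse by (W).

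For $Q\subset R$, let $\pi Q$ be the smallest member of $\mathcal S$ containing $Q$. Then $\langle w\rangle_Q\ge\langle w\rangle_{\pi Q}/\Lambda$. Since $\beta_Q^u=|Q|\phi_Q^{-u}\langle w\rangle_Q^{-u/p}$, we get
$$\sum_{\pi Q=S}\beta_Q^u\lesssim|S|\langle w\rangle_S^{-u/p}\sum_{j:\ 2^{-j}\le\ell(S)}\phi_j^{-u}\lesssim\beta_S^u.$$
Together with (4.5), this proves (F2).

**Condition (T) when $q<p$ and $H=\infty$.** By monotone convergence we may assume that $b$ has bounded support. Let $b_n$ be its value on $n+[0,1)^d$. Fix a dyadic number $\eta=2^{-J}\le1/(8L^2)$, and put
$$f=\sum_{n\in\mathbb Z^d}b_n\psi_{n+[0,\eta)^d},\qquad Z=\Big\{x:x_1\in\Big[\frac1{4L},\frac1{2L}\Big]+\mathbb Z\Big\}.$$
By Lemma 6, $\|f\|_F\lesssim\|b\|_{L^p(w)}$.

Let $x\in Z$ and $y=x+h\in\operatorname{supp}f$. Then $f(x)=0$. For $2\le m\le L$, the first coordinate of $x+mh=my-(m-1)x$ lies in $[-\frac12,-\frac1{8L}]+\mathbb Z$, so $f(x+mh)=0$ as well. Hence $|\Delta_h^Lf(x)|\ge|f(x+h)|$ for all $x\in Z$ and all $h$.

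Since $\sum_{R\ni x,y}\phi_R^q/|R|\lesssim\phi(1/|x-y|)^q|x-y|^{-d}$, it follows that for $x\in Z$,
$$\sum_{R\ni x,\ \ell(R)\ge1}\phi_R^q\langle b^q\rangle_R\approx\sum_{R\ni x,\ \ell(R)\ge1}\phi_R^q\langle|f|^q\rangle_R\lesssim\mathfrak Df(x)^q.$$
The left side is constant on each $Q\in\mathcal D_0$, and $w(Z\cap Q)\approx w(Q)$. Integration gives (T). This completes the proof of Theorem 2. ∎

## 5. Proofs of the corollaries

**Proof of Corollary 3.** (a) For $\phi(t)=t^s$, condition (D) says exactly that $D_w<d+sp$. It is necessary by Theorem 1 and Lemma 9(iii).

Conversely, assume (D) and $r<\Gamma_w$. Lemma 9(i) with $t=\max(r,1)$ gives
$$\|K_Q^p\|_{L^r(\tau/2<|h|\le\tau,\,\nu)}\lesssim(\ell(Q)/\tau)^\epsilon\tag{5.1}$$
for $\tau\in\mathcal T$ with $\tau\ge\ell(Q)$. Summing the $r$-th powers gives (B1).

(b), (c) These are restatements of $(G_1)$ for $\phi(t)=t^s$.

(d) Write $\ell=\ell(Q)$. Since $w(Q)\approx|Q|(\ell+|x_Q|)^{-b}$, we have
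$$\frac{w(Q+h)}{w(Q)}\lesssim1+\frac{|h|^b}{(\ell+|x_Q+h|)^b}.$$
At $s=b/p-d/q$ we have $sq=br-d>0$. Hence
$$K_Q(h)^q|h|^{-d}\lesssim\ell^{sq}|h|^{-sq-d}+\ell^{br-d}(\ell+|x_Q+h|)^{-br}.$$
The integral of the right side over $|h|\ge\ell$ is bounded uniformly in $Q$. So (B1) holds for this $s$. It also holds for larger $s$, because $K_Q$ decreases in $s$.

Conversely, take $x_Q=e_1/2$ and integrate only over $|h+x_Q|\le\ell$. For small $\ell$ this gives $\|K_Q\|_{L^q(\nu)}^q\gtrsim\ell^{sq-br+d}$, which is unbounded if $s<b/p-d/q$. ∎

**Proof of Corollary 4.** *Besov spaces.* Choose $t_0>R_w$ and $1\le t<\Gamma_w$. Let $\lambda=\tau/\ell(Q)\ge1$ and $|h|\le\tau$. The $A_{t_0}$ and $RH_t$ conditions give
$$|Q|\langle w\rangle_{Q^\tau}\lesssim\lambda^{d(t_0-1)}w(Q),\qquad w(Q+h)\lesssim\lambda^{d/t}|Q|\langle w\rangle_{Q^\tau}.\tag{5.2}$$
Combine these bounds with Lemma 9(i) and Hölder's inequality. The normalized $L^r$ norm of $w(Q+h)/w(Q)$ on $\mathbb B_\tau$ is then
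$$\lesssim\lambda^{d(t_0-1)+d(1/t-1/r)_+}.$$
The exponent tends to $p\sigma_B$ as $t_0\downarrow R_w$ and $t\uparrow\Gamma_w$. Since $\phi\in\mathcal I_o(\sigma_B,L)$, estimate (5.1) holds for all $\tau\ge\ell(Q)$, with $H=\infty$. This gives (B1), and for $r=\infty$ it gives (B2). The first bound in (5.2) also gives $\phi_k^p\langle w\rangle_{Q^{(k)}}\lesssim2^{\epsilon k}w(Q)$ for $Q\in\mathcal D_0$ and $k\le0$, which implies (B3).

*Triebel–Lizorkin spaces.* Choose $t>\max(R_w,p/q)$. Let $R\in\mathcal D_k$, and let $Q$ range over its $n=2^{(j-k)d}$ subcubes in $\mathcal D_j$. Put $z_Q=\langle w\rangle_R/\langle w\rangle_Q$. Jensen's inequality and the $A_t$ condition give $\sum_Qz_Q^{1/(t-1)}\lesssim n$. We have
$$\beta_Q/\beta_R=(\phi_k/\phi_j)\,n^{1/p-1/q}z_Q^{1/p}\qquad\text{and}\qquad p/(t-1)\le u.$$
Therefore
$$\|(\beta_Q/\beta_R)_Q\|_{\ell^u}\lesssim(\phi_k/\phi_j)\,2^{(j-k)d(t/p-1/q)}.$$
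As $t\downarrow\max(R_w,p/q)$, the number $d(t/p-1/q)$ tends to $\sigma_F$. So $(G_\infty)$ holds, and Proposition 10 applies.

*Optimality.* For $\alpha\ge0$ and $0\le b<d$, let
$$w(x)=\min(|x|,1)^\alpha\,\min(|x-e_1/2|,1)^{-b}.$$
This weight is comparable to a power weight near each of its two singular points, and to $1$ elsewhere. Hence $R_w=1+\alpha/d$ and $\Gamma_w=d/b$, where $d/0=\infty$. Test on $Q=[0,2^{-j})^d$ with $j$ large.

Suppose $B=\mathcal B_1$. Restricting to $|h-e_1/2|\le2^{-j}$ gives
$$\|K_Q\|_{L^q(\nu)}\gtrsim2^{j((\alpha+b)/p-d/q-s)},$$
so $s\ge(\alpha+b)/p-d/q$. If $q<\infty$, condition (D) also forces $s>\alpha/p$. In all cases $s\ge\alpha/p+(b/p-d/q)_+=\sigma_B$.

Suppose $F=\mathcal F_1$. Since $\beta_Q\approx2^{j((d+\alpha)/p-d/q-s)}$, condition $(G_1)$ forces $s>(d+\alpha)/p-d/q$. As $s>0$, this means $s>\sigma_F$. ∎
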